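# One pairing suffices: a short proof of the Lundqvist–Nicklasson bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lundqvist and Nicklasson proved a lexicographic lower bound for the Hilbert function of an exterior algebra modulo a form $f$ of odd degree. We deduce the whole bound, including its parity correction, from one observation: the pairing $(u,v)\mapsto fuv$ is defined on the quotient algebra itself. Its rank is at most the number of rows or columns of its matrix, and this gives the bound by the same induction step in every degree.

## 1. The theorem and its history

Let $E=\bigoplus_{i=0}^n E_i$ be the exterior algebra on $n$ generators over a field $K$. Let $f\in E_d$, where $d$ is odd and $1\le d\le n$. Put

$$A=E/(f),\qquad h_i=\dim A_i .$$

We use the conventions $E_i=0$ and $\binom ni=0$ for $i<0$ and for $i>n$. For every integer $i$ define

$$
b_i=\begin{cases}
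\displaystyle\sum_{k\ge0}(-1)^k\binom n{i-kd}&\text{if } i\le \frac{n+d}2,\\[3ex]
\displaystyle\sum_{k\ge1}(-1)^{k+1}\binom n{i+kd}&\text{if } i>\frac{n+d}2.
\end{cases}
$$

Set $c_i=1$ if $i=\frac{n+d}2$ and the numbers $\frac{n-d}2$ and $b_{(n-d)/2}$ are both odd. Set $c_i=0$ otherwise. Finally, put $a_i=b_i+c_i$.

**Theorem** (Lundqvist–Nicklasson [LN, Corollary 3.2], for $K=\mathbb C$). *For every $f\in E_d$,*

$$(h_0,\dots,h_n)\ \ge_{\mathrm{lex}}\ (a_0,\dots,a_n).$$

*That is, for $0\le i\le n$, if $h_k=a_k$ for all $k<i$, then $h_i\ge a_i$.*

### Previous work

Moreno-Socías and Snellman [MS] determined the generic Hilbert series for even $d$. For odd $d$ they studied the complex arising from $f^2=0$ and made two conjectures. The theorem above is the main result of [LN], where it is used to disprove one of them.

The only proof of the full theorem that I know is the original one. It has four stages.

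1. A calculation in signed monomial bases shows that complementary multiplication maps are transposes up to sign. Their ranks therefore agree, and the middle rank is even when $(n-d)/2$ is odd [LN, Lemma 2.1, Proposition 2.2].
2. This gives a reflection formula for the Hilbert function and a congruence for its value in degree $(n+d)/2$ [LN, Proposition 2.4].
3. Euler characteristics give the Hilbert function as long as the complex $(E,f\cdot)$ is exact. A further calculation handles the first failure of exactness [LN, Theorem 3.1].
4. The degrees below, at and above $(n+d)/2$ are treated by three different arguments [LN, Corollary 3.2].

The parity phenomenon also appears in the supersymmetric SYK model. Kanazawa and Wettig [KW] explain exceptional zero modes in the cubic case by a parity argument. Chryssanthacopoulos and Vegh [CV, §2.2] use the top-degree pairing to obtain the symmetry or skew-symmetry of the middle multiplication map.

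### What is new

The contribution of this note is the proof. We pass the pairing to $A$ *before* estimating its rank. Both the rank and the size of its matrix are then expressed by the Hilbert function of $A$. The result is a single inequality,

$$h_i+h_{\min(i-d,\;n-i)}\ \ge\ \binom ni,$$

which holds for every $f$ and every $0\le i\le n$, with no exactness hypothesis. The sequence $(b_i)$ solves the corresponding equality, and $c_i$ records a case in which the inequality must be strict.

This replaces all four stages. The proof uses no signed bases, no comparison of two multiplication maps, no reflection formula or congruence for $h$, and no complex or homology. The use of $f^2=0$ goes back to [MS], and the use of duality and skew-symmetry to [LN]. Lexicographic bounds of this kind originate with Fröberg [F].

Section 2 is the complete proof and uses no result from these papers. Section 3 recovers the companion statements of [LN] and is not needed for the theorem.

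## 2. The proof

We use two elementary facts.

- Every form of odd degree has square zero, since monomials of odd degree anticommute and have square zero.
- An alternating matrix $M$ of odd order is singular. Indeed, $\det M=\det M^{T}=-\det M$. Applied to a matrix of indeterminates over $\mathbb Z$, this proves the claim in every characteristic.

**Lemma.** *Let $0\le i\le n$ and $j=\min(i-d,\,n-i)$. Then*

$$h_i+h_j\ge\binom ni .$$

*The inequality is strict if $i-d=n-i$ and both $j$ and $h_j$ are odd.*

*Proof.* Consider the bilinear pairing

$$E_{i-d}\times E_{n-i}\longrightarrow E_n\cong K,\qquad (u,v)\longmapsto fuv .$$

If $fu\neq0$, choose a monomial occurring in $fu$ and let $v$ be the product of the remaining generators. Then $fuv\ne0$. So the left kernel of the pairing is the kernel of $u\mapsto fu$, and the rank of the pairing is

$$\dim fE_{i-d}=\binom ni-h_i .$$

Since $f^2=0$ and $uf=\pm fu$, we have $fuv=0$ whenever $u$ or $v$ lies in $(f)$. The pairing therefore descends, with the same rank, to $A_{i-d}\times A_{n-i}$. There its matrix $M$ has $h_{i-d}$ rows and $h_{n-i}$ columns. One of these two numbers is $h_j$, so

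$$\binom ni-h_i=\operatorname{rank}M\le h_j .$$

If $i-d=n-i=j$ is odd, then $fu^2=0$ for all $u\in E_j$. With the same basis on both sides, $M$ is then alternating of order $h_j$. If $h_j$ is also odd, then $\operatorname{rank}M<h_j$. ∎

*Proof of the Theorem.* Fix $0\le i\le n$ and put $j=\min(i-d,\,n-i)$. Then $j<i$ and $j\le\frac{n-d}2$. In particular, $c_j=0$ and $b_j$ is given by the first formula in its definition. We have

$$b_i+b_j=\binom ni, \tag{1}$$

because all other terms of the two sums cancel in pairs. For $i\le\frac{n+d}2$ this is immediate from $j=i-d$. For $i>\frac{n+d}2$ it follows from $j=n-i$ and $\binom n{n-i-kd}=\binom n{i+kd}$.

Suppose that $h_k=a_k$ for all $k<i$ (both sides are zero for $k<0$). Then $h_j=b_j$, so the Lemma and (1) give

$$h_i\ \ge\ \binom ni-b_j\ =\ b_i .$$

If $c_i=1$, then $i-d=n-i$, and both $j$ and $h_j=b_j$ are odd, so the inequality is strict. Hence $h_i\ge b_i+c_i=a_i$. ∎

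**Example.** Take $(n,d,i)=(21,11,16)$. Then $j=5$, and $h_5=\binom{21}5=20349$ is odd. The Lemma gives $h_{16}\ge1$ for every $f$. This is the counterexample of [LN] to [MS, Conjecture 6.1].

## 3. Complements

Throughout this section, $j=\min(i-d,\,n-i)$.

### 3.1. The exact defect

Let $H=\operatorname{Ann}(f)/(f)\subseteq A$. The proof of the Lemma shows that the left kernel of the pairing on $A_{i-d}\times A_{n-i}$ is $H_{i-d}$. Since $fuv=\pm fvu$, its right kernel is likewise $H_{n-i}$. Thus $\operatorname{rank}M=h_j-\dim H_j$, which says that

$$h_i+h_j=\binom ni+\dim H_j\qquad(0\le i\le n). \tag{2}$$

Let $0\le r\le\frac{n-d}2$, and suppose that $H_k=0$ for all $k<r$. For $i\le r+d$ we have $j=i-d$. Comparing (1) with (2) and inducting on $i$ gives

$$h_i=b_i\quad(i<r+d),\qquad h_{r+d}=b_{r+d}+\dim H_r .$$

This contains both assertions of [LN, Theorem 3.1].

### 3.2. The case of equality

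The conditions $i=\frac{n+d}2$ and $j+d=\frac{n+d}2$ are equivalent, so $c_i=c_{j+d}$. Hence (1) gives

$$a_i+a_j=\binom ni+c_{j+d}\qquad(0\le i\le n). \tag{3}$$

Since $j<i$, the recursions (2) and (3) determine $h$ and $a$. For $j<0$, both $\dim H_j$ and $c_{j+d}$ vanish. Therefore $h=a$ if and only if

$$\dim H_k=c_{k+d}\qquad\text{for all }0\le k\le\tfrac{n-d}2 .$$

This is the equality criterion of [LN, Remark 3.4].

### 3.3. The bound as a rational series

If $b_i$ and $b_{i-d}$ are given by the same formula, their sum telescopes to $\binom ni$. Otherwise $\frac{n+d}2<i\le\frac{n+3d}2$, and

$$b_i+b_{i-d}=\sum_{k\ne0}(-1)^{k+1}\binom n{i+kd}.$$

Multiplying by $t^i$ and summing over all integers $i$ gives

$$
(1+t^d)\sum_i b_it^i=(1+t)^n+\sum_{\frac{n+d}2<i\le\frac{n+3d}2}\Bigg(\sum_{k\in\mathbb Z}(-1)^{k+1}\binom n{i+kd}\Bigg)t^i .
$$

So $\sum b_it^i$ and $\sum c_it^i$ are the series $B(t)$ and $C(t)$ of [LN, Corollary 3.3], and that corollary follows from the Theorem.

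### 3.4. Other algebras

Let $R=\bigoplus_{i=0}^nR_i$ be a finite-dimensional graded-commutative $K$-algebra in which homogeneous elements of odd degree have square zero. Suppose that $R_n\cong K$ and that all the multiplication pairings $R_i\times R_{n-i}\to R_n$ are perfect. These are the only properties of $E$ used in Section 2. The Lemma and the Theorem therefore hold for $R/(f)$, with each $\binom nk$ replaced by $\dim R_k$. For example, they apply to the rational cohomology ring of any closed connected oriented $n$-manifold.

This note does not address whether the bound is attained or whether it holds coefficientwise. These are Questions 6.1 and 6.5 of [LN].

## References

[CV] J. Chryssanthacopoulos and D. Vegh, *Fortuity and fragility in supersymmetric SYK*, arXiv:2608.12160 (2026).

[F] R. Fröberg, *An inequality for Hilbert series of graded algebras*, Math. Scand. 56 (1985), 117–144.

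[KW] T. Kanazawa and T. Wettig, *Complete random matrix classification of SYK models with $\mathcal N=0$, $1$ and $2$ supersymmetry*, arXiv:1706.03044 (2017).

[LN] S. Lundqvist and L. Nicklasson, *On generic principal ideals in the exterior algebra*, arXiv:1803.03563 (2018). Statement numbers refer to the arXiv version.

[MS] G. Moreno-Socías and J. Snellman, *Some conjectures about the Hilbert series of generic ideals in the exterior algebra*, Homology Homotopy Appl. 4 (2002), no. 2, 409–426.
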